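\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\TSG{{\mathrm{TSG}}}
\def\Aut{{\mathrm{Aut}}}
\def\Alt{{\mathrm{Alt}}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}

\begin{document}

\title{Topological Symmetry Groups of Graphs in All Closed $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every closed connected $3$-manifold $M$, only finitely
many non-abelian simple groups occur as topological symmetry groups of
embedded graphs. Neither orientability nor irreducibility is assumed. We
also determine how large an alternating group $A_n$ can occur when
$\dim H_1(M;\Z_2)\le b$. The maximum of $n$ is $\log_2 b+O(\log\log b)$
for orientable manifolds, and has order $\sqrt b$ for arbitrary ones. The
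proof also shows that a graph whose automorphism group has $A_n$ as a
quotient must have exponential size.
\end{abstract}

\maketitle

\section{Introduction}

A molecule that can twist or bend may have symmetries which no rigid
motion of space produces. Simon \cite{Si} defined the topological
symmetry group in order to record them, and his definition applies to a
graph in any $3$-manifold. Throughout, embedded graphs are finite,
connected, simple and tame, and $M$ is a closed connected $3$-manifold.
For a graph $\Gamma$ embedded in $M$, the {\it topological symmetry
group} $\TSG(\Gamma,M)$ consists of the automorphisms of $\Gamma$ that
are induced by homeomorphisms of $(M,\Gamma)$.

Every finite group is the automorphism group of a graph \cite{Fr}, but a
fixed ambient manifold imposes restrictions. Flapan, Naimi, Pommersheim
and Tamvakis \cite{FNPT} showed that $A_5$ is the only non-abelian simple
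group that occurs in $S^3$, and that all composition factors there are
cyclic or alternating. Flapan and Tamvakis \cite{FT} showed that if $M$
is orientable and irreducible, then the non-abelian simple groups that
occur have bounded order, so that some alternating group is missing. To
our knowledge this is the most general result of its kind. Its proof
depends on spheres bounding balls, and reducible manifolds are indeed
more permissive. Flapan and Yu \cite{FY} realized every graph
automorphism in a connected sum of copies of $S^1\times S^2$, although
some automorphisms cannot be realized in any closed orientable
irreducible manifold. Our first result removes both hypotheses.

\begin{thm}\label{finite}
For every closed connected $3$-manifold $M$ there is an integer $d$,
depending only on $H_1(M;\Z)$, such that the following hold for every
graph $\Gamma$ embedded in $M$.
\begin{enumerate}
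\item[(a)] If $\TSG(\Gamma,M)$ is a non-abelian simple group, then its
order is at most $d$.
\item[(b)] Every composition factor of $\TSG(\Gamma,M)$ is cyclic,
alternating, or of order at most $d$.
\end{enumerate}
\end{thm}

It is then natural to ask where the alternating groups stop. The answer
is governed by $b(M)=\dim H_1(M;\Z_2)$, and it depends strongly on
orientability.

\begin{thm}\label{lower}
There is an absolute constant $c>0$ with the following property. Suppose
that $\TSG(\Gamma,M)\cong A_n$ with $n\ge5$. Then $1+b(M)\ge cn^2$. If
$M$ is orientable, then $1+b(M)\ge c\,2^n/n^5$.
\end{thm}

\begin{thm}\label{examples}
\begin{enumerate}
\item[(a)] If $n\ge5$ and $b\ge n2^{n+1}$, then $A_n$ is the topological
symmetry group of a graph in the connected sum of $b$ copies of
$S^1\times S^2$.
\item[(b)] If $4$ divides $n$, then $A_n$ is the topological symmetry
group of a graph in a closed non-orientable $3$-manifold $M$ with
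$b(M)\le 3n^2$.
\end{enumerate}
\end{thm}

Thus the largest $n$ such that $A_n$ occurs in an orientable manifold
with $b(M)\le b$ is $\log_2b+O(\log\log b)$. Without orientability it is
$\Theta(\sqrt b)$. We do not determine the second-order term in the first
estimate or the constant in the second.

The orientable case contains a problem about abstract graphs. Liebeck
\cite{Li} proved that a graph with automorphism group $A_n$ has
exponentially many vertices. Jaffke, de Oliveira Oliveira and Tiwary
\cite{JOT} record as open whether the automorphism group of a graph with
$n^{O(1)}$ vertices can induce exactly $A_n$ on an invariant set of $n$
vertices. We show that it cannot.

\begin{thm}\label{graphs}
There is an absolute constant $c>0$ such that any finite simple graph,
connected or not, whose automorphism group has $A_n$ as a quotient
$(n\ge5)$ has at least $c\,2^n/\sqrt n$ vertices and edges in total.
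\end{thm}

Three ideas in the proofs come from \cite{FNPT,FT}: splitting the exterior
of the graph along tori and annuli, closing up a hyperbolic piece with
solid tori, and exchanging two branches to produce an odd permutation.
When spheres do not separate, branches can be joined to one another
through parts of $M$ that $\Gamma$ never meets, and an exchange of two
branches need not exist. For Theorem \ref{lower} we instead assemble an
odd permutation from many even ones.

\section{Proof of Theorem \ref{finite}}

We first fix notation. Let $\Gamma\subseteq M$ have at least one edge.
Write a regular neighborhood $N(\Gamma)$ as a union of balls $N(v)$ about
the vertices and solid cylinders $N(e)$ about the edges. Let $X$ be the
closure of $M-N(\Gamma)$, and let $R$ be the planar surface
$X\cap\bigcup_v\partial N(v)$. Every element of $\TSG(\Gamma,M)$ is
induced by a homeomorphism that permutes these balls and cylinders and is
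smooth on $X$ \cite{Moi}. If $M$ is orientable, $\TSG_+$ denotes the
subgroup induced by orientation preserving homeomorphisms. Otherwise we
put $\TSG_+=\TSG$. For a group $H$ acting on a set, $H_x$ is the
stabilizer of a point and $H_{(Y)}$ is the pointwise stabilizer of a
subset. A {\it section} of a group is a quotient of a subgroup.

\begin{lemma}\label{reduce}
There is a connected summand $M_1$ of $M$ containing $\Gamma$ such that
the exterior of $\Gamma$ in $M_1$ is irreducible and $\TSG_+(\Gamma,M_1)$
is a subgroup of index at most $2$ in $\TSG(\Gamma,M)$.
\end{lemma}

\begin{proof}
Write $X=X_1\#M_2$ with $X_1$ irreducible and $M_2$ closed, and put
$M_1=X_1\cup N(\Gamma)$. The manifold $X_1$ is unique up to a
homeomorphism that is the identity on $\partial X$, by the usual argument
(compare \cite[Appendix A]{Bo1} and \cite{FY}). Namely, cut $X$ along a
system of spheres, cap off the component containing $\partial X$, and
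suppose the result is irreducible. It is unchanged if we add a sphere to
the system, or replace a sphere by the two obtained by compressing it
along a disc. Such compressions make any two systems disjoint.

Hence every homeomorphism of $(M,\Gamma)$ that preserves $N(\Gamma)$
agrees there with a homeomorphism of $(M_1,\Gamma)$. Conversely, an
element of $\TSG_+(\Gamma,M_1)$ is induced by a homeomorphism that is the
identity on a ball in $X_1$, and this extends to $M$. Thus
$\TSG_+(\Gamma,M_1)\le\TSG(\Gamma,M)\le\TSG(\Gamma,M_1)$.
\end{proof}

The group $H_1(M_1)$ is a direct summand of $H_1(M)$, so there are only
finitely many possibilities for it. Therefore, in proving Theorems
\ref{finite} and \ref{lower}, we may assume that $X$ is irreducible and
study $G=\TSG_+(\Gamma,M)$. We now decompose $M$ in four steps.

\smallskip
\noindent{\bf Step 1:} We compress $R$.
\smallskip

Attach $2$-handles to a collar of $R$ along a maximal family of
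compressing discs, and fill the resulting spheres with balls. This gives
the characteristic compression body $C$ of $R$. Its frontier $R'$ is
incompressible, and $C$ is unique up to isotopy (see \cite[\S2]{Bo1}; the
innermost disc argument applies equally to a subsurface of $\partial X$).
Let $C_v$ be the component of $C$ that meets $N(v)$. Let $Q_v$ be the
union of $N(v)$, $C_v$, and the ends of the cylinders that run alongside
$C_v$, and shorten the cylinders accordingly. Then $Q_v$ is a $3$-sphere
with open balls removed. Each of its boundary spheres consists of a
component of $R'$ and some end discs of cylinders.

Call a map $\partial Q_v\to\partial Q_w$ {\it coherent} if it carries the
boundary orientation given by an orientation of $Q_v$ to that given by an
orientation of $Q_w$. We need the following fact.
\begin{equation}\label{star}
\parbox{0.85\textwidth}{Every coherent homeomorphism
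$(\partial Q_v,\Gamma\cap\partial Q_v)\to(\partial Q_w,\Gamma\cap\partial Q_w)$
extends to a homeomorphism $(Q_v,\Gamma\cap Q_v)\to(Q_w,\Gamma\cap Q_w)$.}
\end{equation}
Indeed, since $R$ is planar, $C_v$ is a ball to which products
$R'_i\times I$ are attached along one disc each, where the $R_i'$ are
components of $R'$. After an isotopy the given map respects the end discs
and the attaching discs. It then extends over $C_v$, and over the rest of
$Q_v$ by coning.

\smallskip
\noindent{\bf Step 2:} We split the closure $X'$ of $X-C$.
\smallskip

The components of $X'$ are irreducible. Cut them along a maximal family
of disjoint, non-parallel, two-sided projective planes. This family is
unique up to isotopy \cite[\S3]{Bo2}. Cone off the resulting boundary
projective planes, and regard $R'$ as a mirror. We obtain an irreducible
orbifold $\cO$ whose singular set consists of the mirror and isolated
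points. Its boundary consists of the annuli $N(e)\cap X'$, which are
closed Euclidean $2$-orbifolds. Passing to the orientation cover of the
underlying space and doubling along the mirror, we see that each
component of $\cO$ has a cover of degree at most $4$ that is an
orientable manifold with empty or toral boundary.

Call an orbifold {\it small} if its fundamental group is virtually
solvable. We leave the small components of $\cO$ alone, and apply the
following form of geometrization to the others.

\begin{quote}
{\it There is a minimal family of disjoint, two-sided, incompressible,
closed Euclidean $2$-suborbifolds that splits the component into parts
which are small, hyperbolic of finite volume, or Seifert fibered over a
hyperbolic $2$-orbifold. The family is unique up to isotopy, and so are
the fibrations of the parts of the last kind.}
\end{quote}

\noindent The splitting into atoroidal and fibered parts and the two
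uniqueness statements are due to Bonahon and Siebenmann \cite{BS}; see
also \cite[\S3]{Bo2}. The description of the atoroidal parts follows by
applying the Geometrization Theorem \cite{MT} to the manifold cover, and
the results of \cite{MS,DL} to the action of the deck group.

A two-sided $2$-suborbifold misses the isolated singular points. So the
splitting surfaces are tori, Klein bottles, and annuli and M\"obius bands
with boundary on $R'$. Two small parts cannot meet along a torus, since
they would then make up a small component.

\smallskip
\noindent{\bf Step 3:} We define the pieces and their dual graph.
\smallskip

Consider a part that fibers over a hyperbolic base. Its generic fiber is
a circle, or an interval with ends on $R'$. In the base, take a disc
about each cone point, and an annular neighborhood of each boundary
circle of the underlying surface that contains a mirror. We call their
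preimages {\it cone cuffs} and {\it mirror cuffs}, and cut them off. What
remains is the {\it body}, a circle or interval bundle over a compact
surface. Next, discard the cones on the projective planes. Finally,
thicken to a product every annulus and M\"obius band used so far,
including the annuli $N(e)\cap X'$.

The {\it pieces} of $M$ are the $Q_v$, the bodies, the cylinders, the
cuffs, the products, and the small and hyperbolic parts. The $Q_v$ and
the bodies are called {\it flexible}, and the other pieces {\it rigid}.
The {\it interfaces} are the boundary spheres of the $Q_v$, together with
the projective planes, tori, Klein bottles, annuli and M\"obius bands
along which the other pieces meet. An interface that has the same piece
on both sides is counted twice among the interfaces of that piece.

The boundary curves of the annuli and M\"obius bands divide each boundary
sphere of $Q_v$ into {\it regions}. These form a tree under adjacency,
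and because of the thickening the center of this tree is a region. We
regard the sphere as an interface only of $Q_v$ and of the piece that
contains its central region. Let $\cG$ be the graph whose vertices are
the pieces and whose edges are the interfaces.

Each of these boundary curves bounds a unique disc in its sphere that
misses the central region. Push the discs, and then the whole spheres,
into the $Q_v$ so that they become disjoint. This turns the interfaces
into disjoint closed two-sided surfaces in $M$, with dual graph $\cG$.
The complementary {\it chamber} of a piece $W$ other than a $Q_v$ is
obtained by attaching a ball to $W$ along each region, and puncturing the
balls attached along central regions. In particular $\cG$ is connected,
and $H_1(M)$ maps onto $H_1(\cG)$.

\smallskip
\noindent{\bf Step 4:} We define the group $H$ and the markings.
\smallskip

A {\it local map} between two pieces of the same kind, other than the
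$Q_v$, is a homeomorphism that respects interfaces, regions and $\Gamma$.
On bodies and cuffs it must also respect the fibration up to isotopy. A
local map $Q_v\to Q_w$ is a coherent bijection between their oriented
boundary spheres. If $M$ is orientable, local maps are required to
preserve a fixed orientation of $M$.

Let $H$ be the group of homeomorphisms of $(M,\Gamma)$ that permute the
pieces and induce local maps. By the uniqueness statements above, the
natural map $\varphi:H\to G$ is onto. Let $K$ be its kernel.

A {\it marking} of a spherical interface is an orientation of the sphere,
or equivalently of its central region. A marking of any other interface
is a choice of side and an isotopy class of parametrizations by a model
surface. A marking of a rigid piece is a list of all its interfaces, each
with a marking (whose side, if it has one, is that of the piece). A
marking of $Q_v$ is an orientation. For a body with base $F$, the pairs
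consisting of a local orientation of $F$ and an orientation of the fiber
form a regular $4$-fold cover of $F$. A marking of the body is a
component of this cover. We say that two maps {\it agree} on a piece or
interface if they have the same effect on its markings. It is enough to
check this on one marking.

The {\it movable} interfaces of $Q_v$ are its boundary spheres. Those of
a body are the ones lying over the boundary circles of its base. A rigid
piece has none. The regions of an interval bundle are planar, so its
markings are just its oriented regions. Hence an element of $H$ that
fixes the markings of a piece $W$ also fixes the markings of every
interface of $W$ that is not movable.

\begin{lemma}\label{glue}
Let $W\mapsto W'$ be a permutation of the pieces, and let $f_W:W\to W'$
be local maps. Suppose that on each interface the maps from its two sides
agree. Then some element of $H$ agrees with all the $f_W$.
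\end{lemma}

\begin{proof}
After isotopies near the non-spherical interfaces, the maps fit together
to a homeomorphism of the closure of $M-\bigcup Q_v$. It permutes the
boundary spheres and their central regions. By hypothesis it takes each
$\partial Q_v$ coherently to some $\partial Q_w$, so it extends by
\eqref{star}.
\end{proof}

\begin{lemma}\label{swap}
Let $g\in H$ fix the markings of a flexible piece $W$, and let $T$ be a
movable interface of $W$ with $gT\ne T$. Then there is a local map
$W\to W$ that fixes the markings of $W$ and agrees with $g$ on $T$, with
$g^{-1}$ on $gT$, and with the identity on the other interfaces.
\end{lemma}

\begin{proof}
This is clear for $W=Q_v$. Let $W$ be a body with base $F$. We may assume
that $g$ preserves fibers. Let $E$ be a thin collar of the circle of
$\partial F$ below $T$, and let $p$ be a point of its frontier. Put
$\epsilon=1$ or $-1$ according as transport around $E$ preserves or
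reverses the orientation of the fiber.

Since $g$ fixes the markings, there is a path $\alpha$ from $p$ to $gp$
along which both a local orientation of $F$ and an orientation of the
fiber are transported to their images under $g$. If $\epsilon=-1$,
precede $\alpha$ by a loop around $E$. Smoothing the self-crossings of a
path does not change its class modulo $2$. So we may take $\alpha$ to be
an arc whose interior misses $E\cup gE$.

Thicken $\alpha$ to a band $[-1,1]^2$, and let $D$ be the pair of pants
formed by the band, $E$ and $gE$. By the choice of $\alpha$, we can
trivialize the bundle over the band so that $g$ takes one end to the
other by $(x,y,z)\mapsto(-x,-y,\epsilon z)$. Here $z\mapsto -z$ is a
reflection of the fiber. Use this formula over the band, $g$ over $E$,
and $g^{-1}$ over $gE$. This defines an involution $\theta$ of the bundle
over $D$.

On the third boundary circle of $D$, the map $\theta$ covers a rotation.
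Transport along this circle from $(0,1)$ to $(0,-1)$ acts on the fiber by
$\epsilon$, as does $\theta$. So over this circle $\theta$ is an
involution of a torus or annulus that preserves the directions of both
base and fiber. It is therefore isotopic to the identity. Extend $\theta$
by this isotopy in a collar, and by the identity elsewhere.
\end{proof}

Call a group {\it tame} if all its finite non-abelian simple sections
have order at most $8!$. Tameness passes to subgroups, quotients and
extensions.

\begin{lemma}\label{tame}
Let $W$ be a piece and let $T$ be an interface of $W$.
\begin{enumerate}
\item[(a)] If $W$ is hyperbolic, there is a homomorphism $\rho$ from
$H_W$ to the finite isometry group of $W$ such that $h$ and $\rho(h)$
agree on $W$.
\item[(b)] $H_T$ acts on the markings of $T$ through a tame group.
\item[(c)] $H_W\cap H_T$ acts on the markings of $W$ through a tame
group. If $W$ is not hyperbolic, so does $H_W$.
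\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Mostow--Prasad rigidity \cite{Mos,Pr}, each $h\in H_W$ induces the
same outer automorphism of the orbifold group as a unique isometry
$\rho(h)$. This outer automorphism determines the permutation of the
isolated singular points and of the cusps, and the isotopy classes of the
maps between cusp cross-sections. These in turn determine the action on
oriented regions, through their boundary curves.

(b) Only a torus has infinitely many markings, and the other interfaces
have abelian mapping class groups. On at least one side of a torus lies a
hyperbolic piece, a body or a cuff. So a subgroup of index at most $2$ in
$H_T$ acts on $H_1(T)$ through a finite group, or preserves the slope of
the fiber. In both cases it acts through a solvable group.

(c) Let $W$ be hyperbolic. The stabilizer of $T$ in the isometry group
acts faithfully on $T$, or on the central region if $T$ is a sphere. So
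it is solvable or a subgroup of $O(3)$, and hence tame. A flexible piece
has at most four markings.

For the remaining pieces it suffices, by (b), to show that $H_W$ permutes
the interfaces through a tame group. A cylinder, product or cone cuff has
at most two interfaces of each kind. The interfaces of a mirror cuff,
other than the one shared with the body, are arranged cyclically along a
circle in the base, at most two of each kind at any position. They are
therefore permuted through a solvable group. If $W$ is small, its
manifold cover has at most two boundary tori, and the $\Z_2$-Betti
numbers of this cover sum to at most $8$. By Smith theory $W$ has at most
$8$ projective plane interfaces. It has at most two other non-spherical
interfaces, and so at most four regions.
\end{proof}

The next proposition is where the homology of $M$ enters.

\begin{prop}\label{core}
Let $\Bbbk$ be $\Z$ or $\Z_2$, and let $r$ be the least number of
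generators of $H_1(M;\Bbbk)$. There is a non-empty, connected,
$H$-invariant subgraph $\cC$ of $\cG$, containing every cycle of $\cG$,
such that one of the following holds.
\begin{enumerate}
\item[(a)] $\cC$ has an edge, and each $H$-orbit of edges of $\cC$ has at
most $6r$ elements.
\item[(b)] $H$ acts on the markings of the pieces and interfaces of $\cC$
through a tame group.
\item[(c)] $\cC$ is a single hyperbolic piece, and $\rho(H)$ acts
faithfully and piecewise linearly on a closed connected $3$-manifold $N$
with $H_1(N;\Bbbk)\cong H_1(M;\Bbbk)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Case 1:} $\cG$ is not a tree.

Delete leaves repeatedly to obtain $\cC$. Its first Betti number $\beta$
is at most $r$. If $\beta=1$, then $H$ acts on $\cC$ through a dihedral
group, and (b) holds by Lemma \ref{tame}. If $\beta\ge2$, the vertices of
valence at least $3$ divide $\cC$ into at most $3\beta-3$ arcs. An orbit
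of edges meets each arc at most twice, so (a) holds.

\smallskip
{\bf Case 2:} $\cG$ is a tree.

If its center is an edge or a non-hyperbolic piece, take this for $\cC$.
Then (b) holds by Lemma \ref{tame}. So let the center be a hyperbolic
piece $W$. For each interface $T$ of $W$, let $O_T$ be the union of the
chambers beyond $T$. The $O_T$ are disjoint and have connected boundary.
Hence $H_1(M;\Bbbk)$ maps onto $\bigoplus_TH_1(O_T,\partial O_T;\Bbbk)$.
If the summand for some $T$ is non-zero, then the orbit of $T$ has at
most $r$ elements, since it contributes isomorphic summands. This orbit
spans a subgraph satisfying (a).

Suppose that all the summands vanish. Then for each $O=O_T$, the map
$H_1(\partial O;\Bbbk)\to H_1(O;\Bbbk)$ is onto. A projective plane does
not bound, so $\partial O$ is a sphere, torus or Klein bottle. For a
sphere, $H_1(O;\Bbbk)=0$. In the other two cases, duality shows that
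$H_1(O;\Z_2)$ has dimension $1$, and $\chi(O)=0$ shows that $H_1(O;\Z)$
is infinite. So $H_1(O;\Z)$ is the sum of $\Z$ and a finite group of odd
order.

If $\partial O$ is a torus, then $O$ is orientable, because $w_1(O)$
vanishes on $\partial O$. If moreover $\Bbbk=\Z$, then
$H^2(O)=H_1(O,\partial O)=0$, so $H_1(O)=\Z$. Let $\lambda$ be the slope
that is rationally null-homologous in $O$. If $\partial O$ is a Klein
bottle, let $\lambda$ be its two-sided non-separating curve, which
represents the element of order $2$ in $H_1(\partial O;\Z)$. In each case
we obtain
$$H_1(O;\Bbbk)=H_1(\partial O;\Bbbk)/\langle\lambda\rangle .$$

Form $N$ by replacing each $O$ with a ball, or with a solid torus or
solid Klein bottle whose meridian is $\lambda$. By Mayer--Vietoris,
$H_1(N;\Bbbk)\cong H_1(M;\Bbbk)$. The curves $\lambda$ are permuted up to
isotopy by $H$, and hence by $\rho(H)$. Now $N$ is obtained from $W$ by
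attaching $2$-handles along its annuli, balls along the resulting
spheres, and the solid tori and Klein bottles. The group $\rho(H)$ acts
on the interfaces by Euclidean isometries. So its action extends over all
of these by coning circles and spheres, and (c) holds.
\end{proof}

Fix such a subgraph $\cC$. The {\it depth} of a piece is its distance
from $\cC$ in $\cG$. An interface of $W$ is {\it outward} if it leads to
a piece of greater depth. The {\it branch} beyond it is then a tree.

Suppose that $W$, $g$ and $T$ are as in Lemma \ref{swap}, and that $T$ is
outward, with branch $B$. Use $g$ on the pieces of $B$, $g^{-1}$ on those
of $gB$, the map of Lemma \ref{swap} on $W$, and the identity elsewhere.
By Lemma \ref{glue} we obtain an element of $H$, which we call a {\it
branch exchange}. It fixes the markings of every piece outside
$B\cup gB$.

We say that a subgroup $A\le G$ {\it ignores} a point $x$ of an $H$-set
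if $A\subseteq\varphi(H_{(Kx)})$. We shall often use the following
remark.
\begin{equation}\label{kernel}
\parbox{0.85\textwidth}{Let $U\le H$ map onto a simple group $A\le G$. If
$U$ acts on a set through a group that does not have $A$ as a section,
then the kernel of the action also maps onto $A$.}
\end{equation}
Indeed, the image of the kernel is normal in $A$ and cannot be trivial.

\begin{lemma}\label{spread}
Suppose that $G$ is a non-abelian simple group, and let $A\le G$ be a
non-abelian simple subgroup of order greater than $8!$.
\begin{enumerate}
\item[(a)] If $A$ ignores an interface $T$, then it ignores the markings
of $T$ and of the pieces that $T$ joins.
\item[(b)] If $A$ ignores the markings of a piece $W$, then it ignores
each interface of $W$ that is outward or not movable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $H_{(KT)}\cap\varphi^{-1}(A)$ maps onto $A$. By Lemma
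\ref{tame}, it acts through a tame group on the markings of the finitely
many interfaces in $KT$ and of the adjacent pieces. Apply \eqref{kernel}.

(b) The claim is immediate for interfaces that are not movable. For the
others, we first show that every branch exchange lies in $K$. If the
branch $B$ contains no cylinder $N(e)$, the exchange fixes the markings
of all cylinders, and so acts trivially on $\Gamma$. Suppose that $B$
contains a cylinder. The branches in the $H$-orbit of $B$ are disjoint,
since they begin at the same depth. Each contains a cylinder, and so is
preserved by $K$. Thus $G$ acts on this orbit, and the exchange acts as a
transposition. This is impossible, because $G$ has no subgroup of index
$2$.

Now let $a\in A$, and choose $u\in\varphi^{-1}(a)$ that fixes the
markings of all pieces in $KW$. These pieces have the same depth. So
branch exchanges at any of them fix the markings of all of them.
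Composing $u$ with such exchanges, we can make it fix every outward
interface of these pieces without changing $\varphi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $\Bbbk=\Z$ in Proposition \ref{core}. We use a theorem of Csik\'os,
Pyber and Szab\'o \cite[Theorem 1.4]{CPS}: a finite group acting
faithfully on a compact manifold $N$ has a nilpotent normal subgroup of
index bounded in terms of $\dim N$ and $H_*(N;\Z)$. In case (c),
$H_*(N;\Z)$ is determined by $H_1(M;\Z)$ and the orientability of $N$. So
the index is at most a number $j$ that depends only on $H_1(M;\Z)$. Put
$d=\max\{8!,(6r)!,j\}$.

In all three cases, using Lemma \ref{tame} in case (a), $H$ acts on the
markings of $\cC$ through a group whose finite non-abelian simple
sections have order at most $d$. Suppose that $G$ is non-abelian and
simple of order greater than $d$. By \eqref{kernel} it ignores the
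markings of $\cC$. By Lemma \ref{spread} and induction on depth, it
ignores the markings of every cylinder. Then $G$ acts trivially on
$\Gamma$, a contradiction. This proves (a).

For (b), let $G$ be arbitrary. Let $H_i$ be the subgroup of $H$ that
fixes the markings of all pieces of depth at most $i$ and of the
interfaces between them. Let $H_i'\le H_i$ be the subgroup that also
fixes the outward interfaces of the pieces of depth $i$. These subgroups
are normal in $H$, and $H_i\le K$ for large $i$. We have just bounded the
non-abelian simple sections of $H/H_0$. Any two of these outward
interfaces in the same $H_i$-orbit are transposed by a branch exchange,
which lies in $H_i$. So $H_i/H_i'$ is a product of symmetric groups.
Finally, $H_i'/H_{i+1}$ is tame by Lemma \ref{tame}. Applying $\varphi$
to this series gives (b).
\end{proof}

\section{Proofs of Theorems \ref{lower} and \ref{graphs}}

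We begin with group theory. Until the end of the proof of Theorem
\ref{graphs}, $H$ is any group and $\varphi:H\to A_n$ is an epimorphism
with kernel $K$. We assume that $n\ge14$, and fix an integer $k$ with
$1\le k\le n/2-2$. Write $[n]=\{1,\dots,n\}$, and let $\tau$ be the
transposition $(12)$. The word ``ignores'' has the same meaning as
before.

A point $x$ of an $H$-set is {\it supported} if it is ignored by
$\Alt([n]-\Delta)$ for some set $\Delta$ with $|\Delta|\le k$. If
$\Delta$ and $\Delta'$ are two such sets, then their complements meet,
and the two alternating groups generate $\Alt([n]-(\Delta\cap\Delta'))$.
So there is a smallest such set $\Delta(x)$, the {\it support} of $x$.
Clearly $\Delta(hx)=\varphi(h)\Delta(x)$ for $h\in H$.

\begin{lemma}\label{support}
If the $H$-orbit of $x$ has fewer than $\frac12\binom n{k+1}$ elements,
then $x$ is supported.
\end{lemma}

\begin{proof}
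We use two known results. First, a subgroup of $A_n$ of index less than
$\frac12\binom n{k+1}$ preserves some set $\Delta$ with $|\Delta|\le k$
and contains $\Alt([n]-\Delta)$ \cite[Theorem 5.2A]{DM}. Second, if a
transitive permutation group of degree $s$ maps onto $A_m$, where
$m>\max\{8,2+\log_2s\}$, then a point stabilizer does not map onto $A_m$.
This is Babai's lemma \cite[Lemma 8.3.1]{Ba}.

Apply the first result to $\varphi(H_x)$, and put $j=|\Delta|$ and
$A=\Alt([n]-\Delta)$. Then
$$|Kx|=\frac{|Hx|}{[A_n:\varphi(H_x)]}<\frac{2^{n-2}}{\binom nj}\le2^{n-j-2}.$$
The group $U=\varphi^{-1}(A)$ acts transitively on $Kx$, and $U_x$ maps
onto $A$. Since $n-j>8$, Babai's lemma shows that $\varphi|U$ does not
factor through this action. So the kernel of the action maps onto the
simple group $A$.
\end{proof}

The next proposition is the key to both theorems. The induction in its
proof is a non-abelian analogue of the proofs of regularity for
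FI-modules in \cite{CE,Ga}.

\begin{prop}\label{odd}
Let $\Omega$ be an $H$-set with finitely many orbits, all of whose points
are supported. For $Y\subseteq[n]$, put
$\Omega_Y=\{x\in\Omega:\Delta(x)\subseteq Y\}$.
\begin{enumerate}
\item[(a)] If $|Y|\le n-5$, then $\varphi(H_{(\Omega_Y)})$ contains
$\Alt([n]-Y)$.
\item[(b)] There is a permutation $f$ of $\Omega$ with the following
property. For each $D\subseteq[n]$ with $|D|\le k$, there is $h_D\in H$
such that $\varphi(h_D)=\tau$ on $D$ and $f=h_D$ on $\Omega_D$.
\item[(c)] No $h\in H$ satisfies $\Delta(hx)=\tau\Delta(x)$ for all $x$
in an orbit whose points have non-empty support.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $A=\Alt([n]-Y)$ and $U=\varphi^{-1}(A)$. The set $\Omega_Y$
consists of finitely many $K$-orbits $Kx$, each preserved by $U$. Each of
the groups $U\cap H_{(Kx)}$ is normal in $U$ and maps onto $A$. Their
intersection contains their iterated commutator. This maps onto $A$,
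because $A$ is perfect.

(c) The supports of the points of such an orbit are all the subsets of
some size $j$, with $0<j<n$. So we would have $\varphi(h)=\tau$, which is
odd.

(b) For $\pi\in S_n$, define a {\it $\pi$-map on $Y$} to be a map
$f:\Omega_Y\to\Omega$ with the following property: for each $D\subseteq Y$
with $|D|\le k$, there is $h\in H$ with $\varphi(h)=\pi$ on $D$ and $f=h$
on $\Omega_D$. Such a map is a bijection onto $\Omega_{\pi Y}$. These
maps can be restricted, inverted and composed, with the corresponding
effect on $\pi$. Each $h\in H$ is a $\varphi(h)$-map on $[n]$. So there
is a $\tau$-map on every set of size at most $n-2$, and we need one on
$[n]$. Since $2k+1\le n-2$, this is the case $J=\emptyset$, $Y=[n]$ of
the following claim.

\smallskip
\noindent{\bf Claim:} Let $J\subseteq Y\subseteq[n]$ with $|J|\le k+1$.
Let $s$ be a map on $\{x\in\Omega_Y:J\not\subseteq\Delta(x)\}$ that
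restricts to a $\tau$-map on $Y-\{j\}$ for each $j\in J$. Suppose that
whenever $J\subseteq Z\subseteq Y$ and $|Z|\le2k+1-|J|$, some $\tau$-map
on $Z$ equals $s$ wherever both are defined. Then $s$ extends to a
$\tau$-map on $Y$.
\smallskip

We use downward induction on $|J|$, and for fixed $J$ induction on $|Y|$.
If $|J|=k+1$, then every $D\subseteq Y$ with $|D|\le k$ omits an element
of $J$, so $s$ is already a $\tau$-map on $Y$. If $|Y|\le2k+1-|J|$, take
$Z=Y$. Otherwise choose $a\in Y-J$. By induction on $|Y|$, there is a
$\tau$-map $t$ on $Y-\{a\}$ that equals $s$ wherever both are defined. It
suffices to verify the hypothesis of the claim for $J'=J\cup\{a\}$ and
the map $s\cup t$.

So let $J'\subseteq Z\subseteq Y$ with $|Z|\le2k-|J|$, and put
$Z_0=Z-\{a\}$. Choose $a'\in Y-Z$. By hypothesis there is a $\tau$-map
$u$ on $Z\cup\{a'\}$ that equals $s$ wherever both are defined. Then
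$v=u^{-1}t$ is an $\mathrm{id}$-map on $Z_0\cup\{a'\}$, and it fixes
every $x$ with $J\not\subseteq\Delta(x)$.

Now $|Z_0|\le2k-1\le n-5$. By (a), there is $h\in H$ that fixes
$\Omega_{Z_0}$ pointwise and such that $\varphi(h)$ fixes $Z_0$ pointwise
and takes $a'$ to $a$. Then $v'=hvh^{-1}$ is an $\mathrm{id}$-map on $Z$.
It equals $v$ on $\Omega_{Z_0}$. Since $J\subseteq Z_0$, it also fixes
every $x$ with $J\not\subseteq\Delta(x)$. Thus $uv'$ is a $\tau$-map on
$Z$ that equals $t$ on $\Omega_{Z_0}$ and equals $s$ wherever both are
defined. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
We may assume that $n\ge14$. Let $H$ be the automorphism group, let
$\Omega$ be the set of vertices and oriented edges, and put
$k=\lfloor n/2\rfloor-2$. It suffices to show that
$|\Omega|\ge\frac12\binom n{k+1}$.

Suppose not. By Lemma \ref{support} all points are supported, so
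Proposition \ref{odd}(b) gives a permutation $f$. The supports of the
ends of an oriented edge $x$ lie in $\Delta(x)$. So $f$ equals the
automorphism $h_{\Delta(x)}$ on $x$ and both its ends, and therefore $f$
is itself an automorphism. By part (c), all supports are empty. By part
(a), the trivial group $H_{(\Omega)}$ then maps onto $A_n$, which is
absurd.
\end{proof}

To deal with case (c) of Proposition \ref{core}, we need a bound for
finite group actions. Inequality \eqref{gs} below is of
Golod--Shafarevich type; compare Lackenby \cite{La}.

\begin{lemma}\label{action}
There is a constant $c_1>0$ such that the following holds for all large
$n$. If a finite group $L$ with quotient $A_n$ acts faithfully and
piecewise linearly on a closed connected $3$-manifold $N$, then
$b(N)\ge c_12^n/n^5$.
\end{lemma}

\begin{proof}
We may assume that $L$ preserves an orientation of $N$. To arrange this,
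pass to a subgroup of index $2$, or lift to the orientation cover, which
at most doubles $b$.

\smallskip
\noindent{\bf Step 1:} We prove two inequalities for a $2$-group $P$ that
acts faithfully on a closed oriented $3$-manifold $N$, preserving
orientation.
\smallskip

Suppose first that $P$ has exponent $e$ and centralizes an orientation
preserving involution with non-empty fixed set. By Smith theory, this set
consists of at most $b(N)+1$ circles. The stabilizer in $P$ of one circle
acts on it through a cyclic or dihedral group, with cyclic kernel. Hence
\begin{equation}\label{smith}
|P|\le2e^2(b(N)+1).
\end{equation}

Suppose instead that $P$ acts freely. Let $J$ be the augmentation ideal
of $\Lambda=\Z_2[P]$, and put $m=b(N/P)$. Then for all $j$,
\begin{equation}\label{gs}
b(N)\ge m\dim(J^j/J^{j+1})-|P|.
\end{equation}
Indeed, $\Lambda$ is a local ring. So the chain complex of $N$ is
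homotopy equivalent to a complex of free $\Lambda$-modules with
differentials in $J$. Its ranks are the $\Z_2$-Betti numbers $1,m,m,1$ of
$N/P$. The cokernel of $\partial_2$ has dimension at most $b(N)+|P|$. On
the other hand, it maps onto the cokernel of the induced map
$(\Lambda/J^j)^m\to(\Lambda/J^{j+1})^m$. This proves \eqref{gs}.

If $P=\Z_2^q$ acts freely, then $m\ge q$ and
$\dim(J^j/J^{j+1})=\binom qj$, which is at least $2^q/(2\sqrt q)$ for
$j=\lfloor q/2\rfloor$. Hence
\begin{equation}\label{elem}
b(N)\ge2^q\quad\text{if $\Z_2^q$ acts freely and $q\ge16$.}
\end{equation}

\smallskip
\noindent{\bf Step 2:} We reduce to the case $L=A_n$.
\smallskip

By \eqref{smith} and \eqref{elem}, every elementary abelian $2$-subgroup
of $L$ has rank $O(\log(b(N)+2))$. A finite $2$-group whose elementary
abelian subgroups have rank at most $q$ is generated by at most
$q^2/2+2q+1$ elements \cite[Corollary 1.8]{HPPS}. Apply this to a Sylow
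$2$-subgroup of the kernel $L_0$ of $L\to A_n$. It follows that
$\dim H_1(L_0;\Z_2)=O(\log^2(b(N)+2))$.

The quotient $N/L_0$ is a closed oriented $3$-manifold on which $A_n$
acts faithfully. Its fundamental group is a quotient of the orbifold
group, which is an extension of $L_0$ by $\pi_1(N)$. Thus
$$b(N/L_0)\le b(N)+O(\log^2(b(N)+2)),$$
and it suffices to prove the lemma for $N/L_0$.

\smallskip
\noindent{\bf Step 3:} We treat the case $L=A_n$.
\smallskip

A Sylow $2$-subgroup of $S_l$ has order at least $2^l/(l+1)$. An
involution with $t$ transpositions has centralizer
$(\Z_2\wr S_t)\times S_{n-2t}$ in $S_n$. So it is centralized by a
$2$-subgroup of $A_n$ of order at least $2^{n-1}/(n+1)^2$ and exponent at
most $n$. If some involution has a fixed point, then \eqref{smith} proves
the lemma.

Otherwise every $2$-subgroup acts freely. Put
$q=\lceil\log_2n\rceil+1$. Let $V\cong\Z_2^{2q}$ be a product of Klein
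four-groups on $4q$ of the letters. Let $P$ be a Sylow $2$-subgroup of
the alternating group on the other $l=n-4q$ letters, so that
$|P|\ge2^{n-9}/n^5$. Since $V$ acts freely on $N/P$, \eqref{elem} gives
$b(N/P)\ge4^q\ge4n^2$.

The regular module of $P$ embeds in the $l$-th tensor power of the
permutation module $\Z_2^l$, and $J^l$ annihilates the latter. If $J^a$
and $J^{a'}$ annihilate two modules, then $J^{a+a'}$ annihilates their
tensor product. Hence $J^{n^2}=0$, and some $J^j/J^{j+1}$ has dimension
at least $|P|/n^2$. Now \eqref{gs} gives $b(N)\ge3|P|$.
\end{proof}

We return to the notation of Section 2. The next lemma is the one place
where orientability is essential.

\begin{lemma}\label{flex}
Suppose that $M$ is orientable, and let $W$ be a body. For each movable
interface $T$ of $W$, let $h_T\in H$ fix the markings of $W$, and suppose
that $T\mapsto h_TT$ is a permutation. Then there is a local map $W\to W$
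that fixes the markings of $W$ and agrees with $h_T$ on each $T$, except
that on a torus shared with a mirror cuff the two may differ by a power
of the Dehn twist along the fiber.
\end{lemma}

\begin{proof}
On each interface, the maps of Lemma \ref{swap} agree with elements of
$H$ that fix the markings of $W$. Composing with them, we may assume that
$h_TT=T$ for all $T$. Since $h_T$ preserves orientation, on $T$ it either
preserves the directions of both the fiber and the base circle, or
reverses both. So on an annulus it is isotopic to the identity or to the
flip reversing both directions. On a torus it is $\pm1$ times a power of
the twist along the fiber.

Since $h_T$ fixes the markings of $W$, both directions can be reversed
only if the base is non-orientable. In that case, extend the bundle over
a disc attached to the base circle of $T$, and slide this disc around an
orientation reversing loop. This gives a local map that is the flip, or
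$-1$, on $T$ and the identity on the other interfaces.

It remains to show that the twist is trivial when the torus $T$ is not
shared with a mirror cuff. For this it suffices that $h_T$ has finite
order on $H_1(T)$. If the other side of $T$ is hyperbolic, this follows
from Lemma \ref{tame}(a). If it is a cone cuff, then $h_T$ preserves the
meridian as well as the fiber. If it is a body, then $h_T$ preserves a
second fiber slope, which differs from the first by minimality. If it is
small, then it is the twisted $I$-bundle over the Klein bottle, whose
homeomorphisms act on the homology of the boundary through a finite
group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $n$ is large and that $G=A_n$. Put
$k=\lfloor n/2\rfloor-2$ if $M$ is orientable, and $k=1$ otherwise. It
suffices to derive a contradiction from the inequalities
$$b(M)<\frac1{12}\binom n{k+1}\qquad\text{and}\qquad b(M)<c_12^n/n^5 .$$

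Take $\Bbbk=\Z_2$ in Proposition \ref{core}. We claim that all markings
of $\cC$ are supported. In case (a) this follows from Lemmas
\ref{support} and \ref{spread}(a). In case (b) it follows from
\eqref{kernel}. In case (c), $A_n$ is not a quotient of $\rho(H)$, by
Lemma \ref{action}. So the kernel of $\rho$ maps onto $A_n$, and the
claim again holds. By Lemma \ref{spread} and induction on depth, all
markings in $\cG$ are supported.

All markings of a piece $W$, or of an interface $T$, have the same
support, which we denote by $\Delta(W)$ or $\Delta(T)$. If $T$ is an
interface of $W$, then Lemma \ref{spread} gives
\begin{equation}\label{nested}
\Delta(W)\subseteq\Delta(T),\quad\text{with equality unless $T$ is a
movable interface of $W$.}
\end{equation}
Let $\Omega$ consist of one $H$-orbit of markings for each $H$-orbit of
pieces and of interfaces. Since $G$ acts non-trivially on $\Gamma$, the
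markings of some cylinder have non-empty support. We shall construct
$h\in H$ such that $\Delta(hW)=\tau\Delta(W)$ for every cylinder $W$.
This contradicts Proposition \ref{odd}(c).

\smallskip
{\bf Case 1:} $M$ is orientable.
\smallskip

Take $f$ and the elements $h_D$ from Proposition \ref{odd}(b). Since $f$
permutes $\Omega$, the maps $W\mapsto h_{\Delta(W)}W$ and
$T\mapsto h_{\Delta(T)}T$ are permutations of the pieces and of the
interfaces. If $T$ is an interface of $W$, then $h_{\Delta(T)}$ and
$h_{\Delta(W)}$ agree on $W$ by \eqref{nested}. We choose local maps that
agree with $h_{\Delta(T)}$ on each interface $T$.

On a rigid piece $W$, use $h_{\Delta(W)}$. On $Q_v$, the maps
$h_{\Delta(T)}$ on the boundary spheres are coherent, and so define a
local map. On a body $W$, apply Lemma \ref{flex} to the elements
$h_{\Delta(W)}^{-1}h_{\Delta(T)}$, and compose the result with
$h_{\Delta(W)}$.

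The only discrepancies are fiber twists on the tori between bodies and
mirror cuffs. Each such cuff contains a vertical annulus that runs from
this torus to $R'$ and misses the other non-spherical interfaces.
Twisting along it removes the discrepancy and changes no other marking.
Lemma \ref{glue} now gives $h$.

\smallskip
{\bf Case 2:} $M$ is non-orientable.
\smallskip

Here every support has at most one element. By Proposition \ref{odd}(a),
there is $g\in H$ that fixes $\Omega_\emptyset$ pointwise and such that
$\varphi(g)$ takes $1$ to $2$. Use $g$ on the pieces with support $\{1\}$
and $g^{-1}$ on those with support $\{2\}$. On a flexible piece with
empty support, use the product of the maps given by Lemma \ref{swap} for
the pairs $T,gT$, where $T$ runs over its interfaces with support
$\{1\}$. On all other pieces use the identity.

By \eqref{nested}, the local maps on the two sides of an interface $T$
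both agree with $g$ if $\Delta(T)=\{1\}$, with $g^{-1}$ if
$\Delta(T)=\{2\}$, and with the identity otherwise. Lemma \ref{glue}
again gives $h$.
\end{proof}

\section{Proof of Theorem \ref{examples}}

Part (a) combines a graph of the kind considered by Liebeck \cite{Li}
with the doubling construction of Flapan and Yu \cite{FY}. Part (b)
exploits the failure of Lemma \ref{flex} in a non-orientable circle
bundle, where the homology of the bundle detects the sign of a
permutation.

\begin{proof}[Proof of (a)]
An {\it orientation} of a finite set is an ordering of it up to even
permutations. Form a graph whose vertices are the elements of $[n]$, the
subsets of $[n]$ of size at least $2$, and the two orientations of each
such subset. Join each subset to its elements and to its orientations.
Join each oriented pair to its first element. Join each oriented subset
to the oriented subsets obtained by appending one new element. There are
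at most $n2^{n-1}+2^{n+1}+n2^n\le n2^{n+1}$ edges, and every vertex has
valence at least $2$.

Attach a pendant path of length $1$, $2$ or $3$ to each vertex, according
as it is an element, a subset or an oriented subset, but use length $4$
for one of the two orientations of $[n]$. Call the result $\gamma$. An
automorphism of $\gamma$ induces a permutation $\pi$ of $[n]$. It acts as
$\pi$ on the subsets, and by induction on size on the oriented subsets.
It fixes an orientation of $[n]$, so $\pi$ is even. Conversely, every
even permutation acts on $\gamma$. Thus $\Aut(\gamma)\cong A_n$.

Thicken $\gamma$ to an oriented handlebody, which has genus
$b'\le n2^{n+1}$. Every automorphism extends to an orientation preserving
homeomorphism of the handlebody, and hence of its double, the connected
sum of $b'$ copies of $S^1\times S^2$. After an isotopy, this
homeomorphism is the identity on a ball disjoint from the graph. We add
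the remaining $b-b'$ summands in this ball.
\end{proof}

\begin{proof}[Proof of (b)]
The number $m=\binom n2$ is even. Let $F$ be an oriented sphere with $m$
holes, whose boundary circles are labelled by the $2$-element subsets of
$[n]$. Since $m$ is even, there is a circle bundle $Z\to F$ with
structure group generated by $z\mapsto\bar z$ and with non-trivial
monodromy around every boundary circle. It has two disjoint sections
$z=\pm1$, and its boundary consists of $m$ Klein bottles.

For $i<j$, let $a_{ij}$ and $a_{ji}$ be the curves $z=1$ and $z=-1$ over
the circle labelled $\{i,j\}$, directed by the orientation of $F$. Let
$M_0$ be the double of $Z$, and let $\xi\in H_1(M_0;\Z_2)$ be the class
of a fiber. Then
\begin{equation}\label{parity}
\sum_{i<j}[a_{ij}]=0,\qquad [a_{ij}]+[a_{ji}]=\xi,\qquad \xi\ne0 .
\end{equation}
The first relation is given by the section $z=1$. The second holds
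already in the Klein bottle. The third holds because a fiber meets the
doubled section once.

\smallskip
\noindent{\bf Step 1:} For each $\pi\in A_n$, we find a homeomorphism of
$M_0$ that takes every directed curve $a_{ij}$ to $a_{\pi(i)\pi(j)}$.
\smallskip

Choose an orientation preserving homeomorphism of $F$ that permutes the
boundary circles according to $\pi$, and lift it to $Z$, preserving both
sections. The lift has the desired effect, except that the two curves are
interchanged in the Klein bottles that correspond to the inversions of
$\pi$. There is an even number of these.

Twisting along the vertical annulus over an arc that joins two boundary
circles of $F$ induces a Dehn twist along a fiber in the two
corresponding Klein bottles. In a Klein bottle this twist is isotopic to
$z\mapsto-z$, which interchanges the two directed curves. So we can
correct the errors in pairs. We then double the resulting homeomorphism.

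\smallskip
\noindent{\bf Step 2:} We join the curves into a connected graph.
\smallskip

Place vertices $p_{ij},q_{ij},t_{ij}$ in this cyclic order on $a_{ij}$.
Choose a local orientation of $M_0$ at $p_{ij}$, and transport it forward
along $a_{ij}$ to $q_{ij}$. We may assume that the homeomorphisms of Step
1 respect these vertices. We may also assume that they respect the local
orientations. Indeed, $a_{ij}$ is an orientation reversing loop, so
sliding it once around itself reverses the orientations at both $p_{ij}$
and $q_{ij}$.

Remove small balls about the points $p_{ij}$ and $q_{ij}$. For each $i$,
attach to the spheres about the $p_{ij}$ ($j\ne i$) an oriented punctured
$3$-sphere containing a star, of the form $(Q_v,\Gamma\cap Q_v)$
described in Section 2. Match the chosen orientations, and call the new
vertex $u_i$. Give this punctured sphere one extra boundary component,
filled by a ball that contains the end of a pendant edge at $u_i$. For
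each $j$, attach in the same way a punctured sphere with vertex $w_j$,
and no pendant edge, to the spheres about the $q_{ij}$ ($i\ne j$).

We obtain a closed non-orientable manifold $M$ containing a connected
graph $\Gamma$. The graph consists of the triangles $u_iw_jt_{ij}$ for
$i\ne j$, together with a pendant edge at each $u_i$. The $u_i$ are the
neighbors of the leaves, the $t_{ij}$ are the vertices of valence $2$,
and $w_j$ is the only vertex of its kind not adjacent to $u_j$. Hence
$\Aut(\Gamma)=S_n$. By Step 1 and \eqref{star}, every even permutation
lies in $\TSG(\Gamma,M)$.

\smallskip
\noindent{\bf Step 3:} We exclude odd permutations and bound $b(M)$.
\smallskip

The manifold $M$ is the connected sum of $M_0$ and $2n(n-2)$ sphere
bundles over the circle. The triangle $u_iw_jt_{ij}$ represents the class
$[a_{ij}]$ in the summand $H_1(M_0;\Z_2)$ of $H_1(M;\Z_2)$. By
\eqref{parity}, a homeomorphism inducing an odd permutation $\pi$ would
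take $\sum_{i<j}[a_{ij}]=0$ to $\sum_{i<j}[a_{\pi(i)\pi(j)}]=\xi\ne0$.
This is impossible, so $\TSG(\Gamma,M)\cong A_n$.

Finally, $M_0$ is a circle bundle over a closed surface of genus $m-1$.
Therefore $b(M)\le(2m-1)+2n(n-2)\le3n^2$.
\end{proof}

\begin{thebibliography}{FNPT}

\bibitem[Ba]{Ba} L. Babai, {\it Graph isomorphism in quasipolynomial
time}, arXiv:1512.03547; extended abstract in Proc. 48th ACM STOC (2016),
684--697.

\bibitem[Bo1]{Bo1} F. Bonahon, {\it Cobordism of automorphisms of
surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 237--270.

\bibitem[Bo2]{Bo2} F. Bonahon, {\it Geometric structures on
$3$-manifolds}, Handbook of Geometric Topology, North-Holland, 2002,
93--164.

\bibitem[BS]{BS} F. Bonahon and L. C. Siebenmann, {\it The characteristic
toric splitting of irreducible compact $3$-orbifolds}, Math. Ann.
{\bf 278} (1987), 441--479.

\bibitem[CE]{CE} T. Church and J. S. Ellenberg, {\it Homology of
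FI-modules}, Geom. Topol. {\bf 21} (2017), 2373--2418.

\bibitem[CPS]{CPS} B. Csik\'os, L. Pyber and E. Szab\'o, {\it Finite
subgroups of the homeomorphism group of a compact topological manifold
are almost nilpotent}, arXiv:2204.13375.

\bibitem[DL]{DL} J. Dinkelbach and B. Leeb, {\it Equivariant Ricci flow
with surgery and applications to finite group actions on geometric
$3$-manifolds}, Geom. Topol. {\bf 13} (2009), 1129--1173.

\bibitem[DM]{DM} J. D. Dixon and B. Mortimer, {\it Permutation Groups},
Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[FNPT]{FNPT} E. Flapan, R. Naimi, J. Pommersheim and H. Tamvakis,
{\it Topological symmetry groups of graphs embedded in the $3$-sphere},
Comment. Math. Helv. {\bf 80} (2005), 317--354.

\bibitem[FT]{FT} E. Flapan and H. Tamvakis, {\it Topological symmetry
groups of graphs in $3$-manifolds}, Proc. Amer. Math. Soc. {\bf 141}
(2013), 1423--1436.

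\bibitem[FY]{FY} E. Flapan and S. Yu, {\it Symmetries of spatial graphs
in $3$-manifolds}, arXiv:1907.03130.

\bibitem[Fr]{Fr} R. Frucht, {\it Herstellung von Graphen mit vorgegebener
abstrakter Gruppe}, Compositio Math. {\bf 6} (1938), 239--250.

\bibitem[Ga]{Ga} W. L. Gan, {\it A long exact sequence for homology of
FI-modules}, New York J. Math. {\bf 22} (2016), 1487--1502.

\bibitem[HPPS]{HPPS} Z. Halasi, K. Podoski, L. Pyber and E. Szab\'o,
{\it On $p$-groups with a maximal elementary abelian normal subgroup of
rank $k$}, arXiv:2305.02037.

\bibitem[JOT]{JOT} L. Jaffke, M. de Oliveira Oliveira and H. R. Tiwary,
{\it Compressing permutation groups into grammars and polytopes. A graph
embedding approach}, arXiv:2001.05583.

\bibitem[La]{La} M. Lackenby, {\it New lower bounds on subgroup growth
and homology growth}, Proc. London Math. Soc. (3) {\bf 98} (2009),
271--297.

\bibitem[Li]{Li} M. W. Liebeck, {\it On graphs whose full automorphism
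group is an alternating group or a finite classical group}, Proc. London
Math. Soc. (3) {\bf 47} (1983), 337--362.

\bibitem[MS]{MS} W. H. Meeks and P. Scott, {\it Finite group actions on
$3$-manifolds}, Invent. Math. {\bf 86} (1986), 287--346.

\bibitem[Moi]{Moi} E. E. Moise, {\it Geometric Topology in Dimensions $2$
and $3$}, Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem[MT]{MT} J. Morgan and G. Tian, {\it The Geometrization
Conjecture}, Clay Mathematics Monographs 5, Amer. Math. Soc., 2014.

\bibitem[Mos]{Mos} G. D. Mostow, {\it Strong Rigidity of Locally
Symmetric Spaces}, Annals of Mathematics Studies 78, Princeton University
Press, 1973.

\bibitem[Pr]{Pr} G. Prasad, {\it Strong rigidity of $\mathbf Q$-rank $1$
lattices}, Invent. Math. {\bf 21} (1973), 255--286.

\bibitem[Si]{Si} J. Simon, {\it Topological chirality of certain
molecules}, Topology {\bf 25} (1986), 229--235.

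\end{thebibliography}

\end{document}
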